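# A short proof that Kazhdan groups of circle diffeomorphisms are finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the theorem of Reznikov and Navas that a Kazhdan group of $C^{1+\alpha}$ circle diffeomorphisms, $\alpha>1/2$, is finite. In the usual cocycle we replace the distance between two points by the length of the oriented arc joining them. A fixed point of the resulting affine action gives an explicit invariant probability measure on the circle, and this measure conjugates the group to rotations.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. For $0<\alpha\le1$, let $\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ be the group of orientation-preserving diffeomorphisms with $\alpha$-Hölder derivative. Groups are discrete unless stated otherwise.

**Theorem.** *If $\alpha>1/2$, every subgroup of $\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ with Kazhdan's property (T) is finite.*

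### Previous results

Reznikov's "first main theorem" [R, Chapter II, Theorem 1.7] says that a subgroup of $\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$, $\alpha>1/2$, is not Kazhdan if it satisfies any one of four conditions. We recall them in §3. His proof uses the commutator with the Hilbert transform, following Pressley and Segal [PS]. It also uses a second cocycle coming from an unbounded operator, and the representation theory of $\mathrm{PSL}_2(\mathbb R)$.

The stronger statement above is due to Navas [N1]. The simplest proof I know of is his, as presented in [N2, §5.2] and [M, §5]. It applies property (T) to a cocycle built from the kernel $1/\mathrm{dist}(x,y)$ and obtains an infinite invariant measure on pairs of points. It then has three further stages.

1. A dynamical argument with this measure shows that an element with three fixed points is the identity.
2. The action is lifted to the triple cover of the circle, a device usually credited to Witte Morris. The lifted group is a finite extension of a Kazhdan group, hence Kazhdan. Applying the preceding argument to it shows that the original action is free.
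3. Hölder's theorem on free actions shows that the group is abelian.

An $L^p$ version of this argument covers the endpoint $\alpha=1/2$; see [BFGM], [N2] and [N3, §1].

### What is new

The Theorem is known; the contribution here is its proof. We keep the half-density cocycle method of Reznikov and Navas, but change the kernel. **All three stages above are then replaced by one elementary integral.** The proof uses no analysis of fixed points of diffeomorphisms, no covering, no extension theorem for property (T), and no theorem on free actions.

We quote only two general facts, both also used in Navas's proof.

* **(T1)** Every affine isometric action of a Kazhdan group on a real Hilbert space has a fixed point (Delorme; [BHV, Theorem 2.12.4]).
* **(T2)** A discrete abelian Kazhdan group is finite [BHV, Corollary 1.3.6].

The whole proof is in §2. In §3 we deduce all four cases of Reznikov's statement. In §4 we recover the endpoint $\alpha=1/2$ and obtain a corollary that I have not seen stated: for $\alpha>1/2$, every $C^0$-discrete subgroup of $\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ has the Haagerup property.

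## 2. The proof

Let $X=\{(x,y)\in\mathbb T^2:x\ne y\}$, with Lebesgue measure $dm=dx\,dy$. We view $(x,y)$ as the open arc $I$ running from $x$ to $y$ in the positive direction, and write $|I|\in(0,1)$ for its length. In the coordinates $x$ and $s=|I|$ we have $dm=dx\,ds$.

Orientation-preserving $C^1$ diffeomorphisms act on the right on real measurable functions on $X$, taken modulo null sets, by
$$F^g(x,y)=F(gx,gy)\sqrt{g'(x)g'(y)}.$$
By change of variables,
$$\int_A (F^g)^2\,dm=\int_{gA}F^2\,dm\qquad\text{for every Borel set }A\subset X. \tag{1}$$
In particular, the action is isometric on $L^2=L^2(X,m)$. Our kernel is
$$K(I)=\frac1{|I|}.$$

**Lemma 1.** *If $g\in\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ and $\alpha>1/2$, then $K^g-K\in L^2$.*

*Proof.* Let $I=(x,y)$. The mean value and intermediate value theorems give $u,v\in\bar I$ with $|gI|=g'(u)|I|$ and $\sqrt{g'(x)g'(y)}=g'(v)$. If $[g']_\alpha$ is the Hölder constant of $g'$, then
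$$|K^g(I)-K(I)|=\frac{|g'(v)-g'(u)|}{g'(u)\,|I|}\le \frac{[g']_\alpha}{\min g'}\,|I|^{\alpha-1}. \tag{2}$$
Since $\alpha>1/2$, we have $\int_0^1s^{2\alpha-2}\,ds<\infty$. ∎

**Lemma 2.** *Suppose that a group $G\subset\mathrm{Diff}^1_+(\mathbb T)$ fixes a function $F=K+\xi$ with $\xi\in L^2$. Then $G$ is topologically conjugate to a group of rotations.*

*Proof.* By (1), the measure $\nu=F^2m$ is $G$-invariant. For $I\in X$ put
$$A_I=\{J\in X: J\supset I\},\qquad N(I)=\nu(A_I).$$
The function $N$ is measurable by Tonelli's theorem. It is finite because $K$ is bounded on $A_I$. It is $G$-invariant because $gA_I=A_{gI}$.

Let $t=|I|$. For $t\le s<1$, the initial points of the arcs of length $s$ containing $I$ fill an interval of length $s-t$. Hence
$$\int_{A_I}K^2\,dm=\int_t^1\frac{s-t}{s^2}\,ds=\log\frac1t-1+t. \tag{3}$$
Since $K^2\le2F^2+2\xi^2$, it follows that $\log(1/t)-1\le 2N(I)+2\|\xi\|^2$. Equivalently,
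$$e^{-4N(I)}\le C\,|I|^2,\qquad C=e^{2+4\|\xi\|^2}.$$
The $G$-invariant measure $e^{-4N}\nu$ is therefore **finite**:
$$\int_X e^{-4N}\,d\nu\le C\int_X|I|^2(K+\xi)^2\,dm\le C\int_X(1+|\xi|)^2\,dm<\infty .$$

Let $\mu$ be the image of this measure under $(x,y)\mapsto x$. It is a finite $G$-invariant measure on $\mathbb T$. It is absolutely continuous, so it has no atoms.

It also has full support. Indeed, on the set of arcs starting in a nonempty open set $U$, the integral of $K^2$ is $|U|\int_0^1s^{-2}\,ds=\infty$. So $F=K+\xi$ does not vanish almost everywhere on that set. As $e^{-4N}>0$, we get $\mu(U)>0$.

Normalize $\mu$ to have mass one. Then $h(x)=\mu([0,x])$ defines a homeomorphism of $\mathbb T$ taking $\mu$ to Lebesgue measure. For $g\in G$, the map $hgh^{-1}$ preserves length and orientation, so it is a rotation. ∎

**Proof of the Theorem.** Let $G$ be a Kazhdan subgroup. By Lemma 1 and (1), $G$ acts by affine isometries on the affine Hilbert space $K+L^2$. By (T1) it has a fixed point. By Lemma 2 it is abelian, and by (T2) it is finite. ∎

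### Why the kernel matters

The kernel $1/\mathrm{dist}(x,y)$ blows up on both sides of the diagonal, whereas $K$ blows up on one side only. Lemma 2 is false for the two-sided kernel. That kernel differs by a bounded function from $\pi/|\sin\pi(x-y)|$, which is fixed by the whole Möbius group. So with that kernel a fixed point cannot by itself finish the proof, and a further step such as the covering is needed.

Up to bounded functions and constant factors, Navas's kernel is $K(x,y)+K(y,x)$, and the Hilbert transform kernel used by Reznikov is $K(x,y)-K(y,x)$. Formula (3) is a one-sided analogue of the classical formula for the Liouville measure of a box as the logarithm of a cross-ratio. Navas combines that formula with the $L^2$ triangle inequality to control cross-ratios; see [N4, §3.3]. With $K$, the same kind of comparison controls lengths.

## 3. Reznikov's statement

**Corollary 3** ([R, Theorem II.1.7]). *Let $G\subset\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ be a subgroup, with $\alpha>1/2$. Suppose that one of the following holds.*

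1. *The unitary representation $f\mapsto (f\circ g^{-1})\sqrt{(g^{-1})'}$ of $G$ on $L^2(\mathbb T)$ is irreducible or a finite direct sum of irreducible representations.*
2. *$G$ contains a conjugate of a hyperbolic Möbius transformation.*
3. *$G$ contains a conjugate of a nontrivial parabolic Möbius transformation.*
4. *One has*
$$\sup_{g\in G}\iint\left[\frac{\sqrt{g'(x)g'(y)}}{g(x)-g(y)}-\frac1{x-y}\right]^2dx\,dy=\infty .$$

*Then $G$ is not Kazhdan.*

In condition 4, differences are computed using a lift of $g$ to $\mathbb R$ and representatives with $|x-y|<1$. The integral is unchanged if the circle is rescaled to length $2\pi$.

*Proof.* We show that if $G$ fixes a point $K+\xi$ of $K+L^2$, then all four conditions fail. The corollary then follows from (T1).

By Lemma 2, $G$ is conjugate to a group of rotations. It is abelian, so its irreducible unitary representations are one-dimensional. This excludes condition 1.

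No nontrivial element of $G$ fixes a point of $\mathbb T$. This excludes conditions 2 and 3.

The integrand in condition 4 is symmetric in $x$ and $y$, and equals $(K^g-K)^2$ when $x<y<x+1$. So the integral is at most
$$2\|K^g-K\|^2=2\|\xi-\xi^g\|^2\le8\|\xi\|^2 .$$
This excludes condition 4. ∎

**Remark.** Corollary 3 also holds if $G$ carries a group topology for which its inclusion in $\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ is continuous. Fact (T1) holds for continuous actions of topological groups, so only continuity needs checking. Suppose $g_n\to g$ in $C^{1+\alpha}$. Then $K^{g_n}-K\to K^g-K$ in $L^2$, by (2) and dominated convergence. Also $\xi^{g_n}\to\xi^g$ in $L^2$ for $\xi\in C(\mathbb T^2)$, and hence for all $\xi\in L^2$ by density.

## 4. Two by-products

### The $L^p$ version and the endpoint

The same proof gives the known refinements of the Theorem.

**Proposition 4.** *Let $1<p<\infty$ and $1/p<\alpha\le1$. Let $G\subset\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ be a subgroup all of whose affine isometric actions on $L^p(X,m)$ have a fixed point. Then $G$ is topologically conjugate to a group of rotations.*

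*Proof.* In this proof only, put
$$K(I)=|I|^{-2/p},\qquad F^g(x,y)=F(gx,gy)\,\bigl(g'(x)g'(y)\bigr)^{1/p}.$$
This action is isometric on $L^p$. With $u,v$ as in Lemma 1,
$$K^g(I)-K(I)=|I|^{-2/p}\Bigl[\bigl(g'(v)/g'(u)\bigr)^{2/p}-1\Bigr]=O\bigl(|I|^{\alpha-2/p}\bigr).$$
This lies in $L^p$ because $\alpha p>1$. So $G$ fixes some $F=K+\xi$ with $\xi\in L^p$, and it preserves $\nu=|F|^pm$.

As before, $N(I)=\nu(A_I)$ is finite and invariant. Since $K^p=|I|^{-2}$, the computation (3) gives
$$\log(1/|I|)-1\le2^{p-1}\bigl(N(I)+\|\xi\|_p^p\bigr).$$
Thus $e^{-2^pN(I)}\le C|I|^2$ for some constant $C$. The invariant measure $e^{-2^pN}\nu$ then has mass at most $C\int(1+|\xi|)^p\,dm<\infty$. As in Lemma 2, its projection to $\mathbb T$ has no atoms and full support, and so gives the conjugacy. ∎

A theorem of Fisher and Margulis [BFGM, Theorem 1.3] states that for each discrete Kazhdan group there is an $\varepsilon>0$ such that all its affine isometric actions on $L^p$ spaces, $2\le p<2+\varepsilon$, have fixed points. Apply Proposition 4 with such a $p>2$, and then (T2). This shows that **the Theorem also holds for $\alpha=1/2$.**

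### Properness

We return to $p=2$ and $K(I)=1/|I|$. Put $\varphi(t)=\log(1/t)-1+t$. This function is positive and decreasing on $(0,1)$, and tends to $\infty$ as $t\to0$.

**Proposition 5.** *Let $\alpha>1/2$. For every $g\in\mathrm{Diff}^{1+\alpha}_+(\mathbb T)$ and every $I\in X$,*
$$\Bigl|\sqrt{\varphi(|gI|)}-\sqrt{\varphi(|I|)}\Bigr|\le\|K^g-K\|. \tag{4}$$
*Consequently, every subgroup $G$ that is discrete in the $C^0$ topology has the Haagerup property: it admits a metrically proper affine isometric action on a Hilbert space.*

*Proof.* By (1) and (3), the two square roots are the norms of $K^g$ and $K$ in $L^2(A_I)$. So (4) follows from the triangle inequality.

By (4), each set $B_R=\{g\in G:\|K^g-K\|\le R\}$ is equicontinuous. If $B_R$ were infinite, the Arzelà–Ascoli theorem would give a uniformly convergent sequence of distinct elements $g_n\in B_R$. The nontrivial elements $g_{n+1}g_n^{-1}$ would then converge uniformly to the identity, contradicting discreteness. So every $B_R$ is finite, and the action on $K+L^2$ is proper. ∎
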